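# Optimal Public Disclosure in Network Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Should a policymaker withhold a forecast whose release would lower welfare? The usual answer compares Gaussian announcements. I allow arbitrary announcements in linear-quadratic network games with privately informed agents. Every announcement acts as a mean-preserving spread of the correlation between private signals. For a planner who observes the state of many issues, optimal disclosure is therefore a one-dimensional concavification. In beauty contests, silence is never optimal: however noisy the forecast, a one-bit announcement makes every agent strictly better off, and it can be designed without knowing who is linked to whom. When a very noisy forecast is harmful to publish, an asymptotically optimal policy is to publish its remainder modulo a constant determined by Katz-Bonacich centralities.

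**Keywords:** Beauty contest, information design, transparency, network games.

**JEL Classification:** C72, D82, D83, D85

## 1 Introduction

A central bank holds a noisy forecast. Its listeners have information of their own and want to act like their trading partners. Because everyone hears the forecast, they rely on it heavily, and publishing it can do harm. Morris and Shin (2002) showed this for a planner who values accuracy. Murayama (2025) showed that in core-periphery networks it can happen even when the planner maximizes the sum of payoffs. The lesson usually drawn is that a sufficiently noisy forecast should be withheld.

That lesson assumes that the planner can only publish the forecast, add normal noise to it, or stay silent. This paper asks what she should do when she can announce anything. The difficulty is that a general announcement makes beliefs non-Gaussian and strategies nonlinear. I obtain four main results.

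First, every announcement is summarized by a probability distribution on $[0,1]$ whose mean is the correlation between two private signals. The distribution does not depend on the game. For every network and every quadratic objective, welfare is the corresponding average of welfare in Gaussian economies (Proposition 1).

Second, the concave envelope of Gaussian welfare bounds what any announcement can achieve. A planner who observes the state attains the bound as the number of independent issues grows (Proposition 2). In Cournot competition, the resulting policy can outperform the usual Gaussian policies by an arbitrarily large factor.

Third, an arbitrarily noisy forecast can imitate, on a small scale, revelation of the state itself (Proposition 3). In a beauty contest, it follows that some one-bit announcement makes every action more accurate and every pair of actions better coordinated. Silence is thus never optimal, under either welfare criterion above.

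Fourth, I solve the disclosure problem asymptotically in the case that motivates secrecy, a diffuse prior and a very noisy forecast (Proposition 5). Murayama's welfare condition turns out to decide how the planner should speak. When it favors disclosure, she should publish the forecast. When it does not, she should publish only the remainder after dividing the forecast by a particular number.

To see why, consider an announcement of the last digits of a forecast. The digits are common knowledge, but each agent supplies the leading digits from her own signal. The announcement moves some agents up and others down. It improves each agent's estimate while giving the group little to coordinate on.

## 2 Literature

Angeletos and Pavan (2007), Ui and Yoshizawa (2015), and Ui (2022) characterize the value and the optimal precision of Gaussian public signals in symmetric games. Murayama (2025) treats networks, and the function $S$ in Section 4.4 is his when the objective is utilitarian. Murayama (2026) shows in graphon games that the best Gaussian announcement is either full disclosure or silence. That paper and Cornand and Heinemann (2008) improve on silence by informing only some agents. Here everyone receives the same message.

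Bergemann and Morris (2013), Miyashita and Ui (2023), and Smolin and Yamashita (2026) study information design in linear-quadratic games when private messages are available. Gaussian information is then without loss for a Gaussian state. Lehrer and Sorin (1997) and Kuwahara, Mikami, and Yamamoto (2026) replace private messages by public ones, using what the designer knows about agents' private information as an encryption key. My planner neither observes nor elicits that information. Inostroza and Pavan (2025) share this restriction and find that non-monotone public disclosure can be optimal in binary-action global games.

Several tools are borrowed. Operator descriptions of higher-order expectations appear in Samet (1998), Golub and Morris (2017), and Lambert, Martini, and Ostrovsky (2018). Concavification is due to Aumann and Maschler (1995) and Kamenica and Gentzkow (2011), who apply it to beliefs. Sending a remainder to a receiver with side information is a standard idea in source coding (Wyner and Ziv, 1976; Zamir, Shamai, and Erez, 2002). That nonlinear rules can beat linear ones in a Gaussian problem goes back to Witsenhausen (1968).

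## 3 Model

**Payoffs.** Each of $n\ge2$ agents chooses $a_i\in\mathbb R$. The state is $\theta\in\mathbb R$, and best responses are

$$a_i=s_i\,\mathbb E_i[\theta]+\sum_{j\ne i}g_{ij}\,\mathbb E_i[a_j].\tag{1}$$

The matrix $G=[g_{ij}]$ has zero diagonal, and $I-\lambda G$ is invertible for all $\lambda\in[0,1]$. The planner's objective $w(a,\theta)$ is any quadratic form.

The leading case is the *beauty contest*, in which $g_{ij}\ge0$, the out-degrees $d_i=\sum_jg_{ij}$ are below one, and

$$u_i=-(1-d_i)(a_i-\theta)^2-\sum_{j\ne i}g_{ij}(a_i-a_j)^2 .$$

Here $s_i=1-d_i$. A *loss objective* is a nonzero, nonnegative combination of the terms $-(a_i-\theta)^2$ and $-(a_i-a_j)^2$, $i\neq j$. Examples are an individual payoff, utilitarian welfare, and the accuracy criterion of Morris and Shin.

**Information Structure.** The state is $\theta\sim N(0,v)$ with $v>0$. Agent $i$ observes $x_i=\theta+\varepsilon_i$, where units are chosen so that $\varepsilon_i\sim N(0,1)$. The planner observes a forecast $y=\theta+\varepsilon_y$, where $\varepsilon_y\sim N(0,t)$. The state and all noise terms are independent. Two private signals have correlation

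$$\gamma=v/(1+v).$$

An *announcement* is a message $m$, in any standard Borel space, drawn from a distribution that depends only on $y$. The planner commits to this rule, and agent $i$ observes $(x_i,m)$. An announcement is *Gaussian* if it equals $y$ plus independent normal noise, possibly of variance zero.

**Equilibrium.** Strategies belong to the Hilbert space of square-integrable functions of $(x_i,m)$, which is the same for all agents. On this space define

$$(T\xi)(x_i,m)=\mathbb E[\xi(x_j,m)\mid x_i,m],\qquad j\ne i .$$

Signals are i.i.d. given $(\theta,m)$, so

$$\langle\xi,T\xi'\rangle=\mathbb E\big[\mathbb E[\xi\mid\theta,m]\,\mathbb E[\xi'\mid\theta,m]\big].$$

Thus $T$ is self-adjoint and $0\le T\le I$. Write $x$ for the function $(x_i,m)\mapsto x_i$. Then $Tx=\mathbb E_i[\theta]$, and (1) reads $a_i=s_iTx+\sum_jg_{ij}Ta_j$. The entries of $(I-\lambda G)^{-1}$ are continuous on $[0,1]$, so they can be evaluated at $T$ to invert this system. The unique equilibrium is

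$$a_i=A_i(T)x,\qquad A(\lambda)=\lambda(I-\lambda G)^{-1}s.\tag{2}$$

Let $W(m)$ be the equilibrium expectation of $w$, and let $\Delta W(m)$ be its excess over the value under silence.

## 4 Results

Proposition 1 is proved here. The other proofs are in the appendix.

### 4.1 Announcements as Mean-Preserving Spreads

For $\lambda\in[0,1]$, consider a Gaussian economy with state variance $\lambda$, private noise variance $1-\lambda$, and no announcement. Its equilibrium is $a_i=A_i(\lambda)x_i$, with second moments

$$\mathbb E\theta^2=\lambda,\qquad \mathbb Ea_i\theta=\lambda A_i,\qquad \mathbb Ea_i^2=A_i^2,\qquad \mathbb Ea_ia_j=\lambda A_iA_j\quad(i\neq j).\tag{3}$$

Let $\Phi(\lambda)$ be the expectation of $w$ in that economy. It is a rational function with no pole in $[0,1]$.

**Proposition 1.** *For every announcement $m$ there is a probability measure $\pi_m$ on $[0,1]$ with mean $\gamma$ such that, in every game and for every objective,*

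$$W(m)=(1+v)\int\Phi\,d\pi_m .$$

*Proof.* By the spectral theorem, there is a probability measure $\pi_m$ with $\langle x,F(T)x\rangle=(1+v)\int F\,d\pi_m$ for all continuous $F$. It does not depend on the game. Its mean is $\gamma$, because $\langle x,Tx\rangle=\mathbb Ex_ix_j=v$. Moreover,

$$\mathbb E\theta^2=\langle x,Tx\rangle,\quad \mathbb Ea_i\theta=\langle a_i,Tx\rangle,\quad \mathbb Ea_i^2=\langle a_i,a_i\rangle,\quad \mathbb Ea_ia_j=\langle a_i,Ta_j\rangle .$$

By (2), each of these is $1+v$ times the $\pi_m$-average of its counterpart in (3). ∎

Silence corresponds to the point mass at $\gamma$. Now take a Gaussian announcement with posterior mean $\mu$ and posterior variance $v'$. Then $T\mu=\mu$ and $T(x-\mu)=\lambda(x-\mu)$, where $\lambda=v'/(1+v')$, so $\pi_m$ is supported on $\{\lambda,1\}$. Revelation of $\theta$ is the case $\lambda=0$. Gaussian announcements therefore explore only the two-point spreads whose upper point is one.

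### 4.2 An Informed Planner

Suppose that the game is played on $L$ issues at once. States and noise terms are i.i.d. across issues, and the announcement may depend on all $L$ forecasts. Let $W_L^*$ be the supremum over announcements of the average objective per issue. Let $\operatorname{cav}\Phi$ be the concave envelope of $\Phi$ on $[0,1]$.

**Proposition 2.** *For every game, objective, $t$, and $L$, we have $W_L^*\le(1+v)\operatorname{cav}\Phi(\gamma)$. If $t=0$, then*

$$\lim_{L\to\infty}W_L^*=(1+v)\operatorname{cav}\Phi(\gamma).$$

The policy is simplest when the optimal spread is supported on $\{0,\lambda\}$ with $\gamma<\lambda<1$. The planner then names a random linear subspace that contains the vector of states. This leaves the public expectation of the state at zero. It also lets each agent discard the part of her own noise that is orthogonal to the subspace. The public message works like an improvement in private information.

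**Example 1.** Let $n\ge4$ Cournot firms have profits $a_i(\theta-\sum_ja_j)$, with variables measured from their means, and let $w$ be total profit. Then

$$\Phi(\lambda)=\frac{n\lambda^2}{(2+(n-1)\lambda)^2}.$$

The ratio $\Phi(\lambda)/\lambda$ is largest at $\lambda=2/(n-1)$, where it equals $n/(8(n-1))$. Suppose that $\gamma\le4/(n+1)^2$. The limit in Proposition 2 is then $vn/(8(n-1))$.

For $\lambda\le\gamma$, we have $\Phi(\lambda)/\lambda\le n\gamma/4\le\Phi(1)$. Gaussian announcements on each issue therefore yield at most $vn/(n+1)^2$. The ratio of the two values grows like $n/8$.

### 4.3 Silence Is Never Optimal

From now on there is one issue. Let $\Delta W(\theta)$ be the gain from revealing the state itself, which a planner with a noisy forecast cannot do.

**Proposition 3.** *Let $\varepsilon_y$ have any distribution. There are binary announcements $m_k$ and numbers $\kappa_k>0$, depending only on $v$ and that distribution, such that in every game and for every objective,*

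$$\Delta W(m_k)/\kappa_k\to\Delta W(\theta).$$

Hence a planner who would strictly gain from revealing the state should not stay silent, however little she knows about it. In a beauty contest, revealing the state removes every loss. This gives the following result.

**Corollary 1.** *Fix $v$, the distribution of $\varepsilon_y$, and $\bar d<1$. There is one binary announcement that strictly lowers $\mathbb E(a_i-\theta)^2$ and $\mathbb E(a_i-a_j)^2$, for all $i\ne j$, in every beauty contest of any size with out-degrees at most $\bar d$. In particular, it strictly raises every agent's expected payoff.*

The announcement combines two components. One moves all agents' estimates together, as a Gaussian signal does. The other oscillates with the forecast, so that the revisions it causes are nearly uncorrelated across agents. Either component alone may hurt someone. The proof mixes them in the proportions in which they occur when the state is revealed.

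### 4.4 A Noisy Planner

Consider a beauty contest, a loss objective, and $t>0$. Let $c(\lambda)=(I-\lambda G)^{-1}\mathbf 1$ be the vector of Katz-Bonacich centralities. Then $1\le c_i(\lambda)\le1/(1-\lambda)$ and $A_i(\lambda)=1-(1-\lambda)c_i(\lambda)$.

Define $S(\lambda)$ by making the following replacements in the objective:

$$-(a_i-\theta)^2\ \mapsto\ c_i(2-c_i),\qquad -(a_i-a_j)^2\ \mapsto\ c_i(2-c_i)+c_j(2-c_j)+2\lambda c_ic_j .$$

Then $S(0)>0$, and the Taylor coefficients of $S$ at zero decay geometrically. Substituting in (3) gives $\Phi(\lambda)=-(1-\lambda)S(0)+(1-\lambda)^2S(\lambda)$. Proposition 1 becomes

$$W(m)=-S(0)+\langle\psi,S(T)\psi\rangle,\qquad \psi=Tx-x.\tag{4}$$

Following Morris and Shin, I now take the prior to be diffuse, which here means $v\to\infty$. A Gaussian announcement then gains $(1-\lambda)S(\lambda)$ for some $\lambda\in[t/(1+t),1)$. Define

$$\mathcal V(t)=\limsup_{v\to\infty}\ \sup_m\Delta W(m),\qquad \mathcal V_\ell(t)=\lim_{v\to\infty}\Delta W(y\bmod\ell).$$

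The first is the value of optimal disclosure. The second is the value of publishing the remainder of the forecast modulo $\ell$. The appendix shows that this limit exists.

**Proposition 4.** *If $0<\ell\le3.7$, then $\mathcal V_\ell(t)>0$ for every $t>0$, every beauty contest, and every loss objective.*

This rule requires no knowledge of the network or of the quality of the forecast. It uses only the standard deviation of private noise, which is the unit of $\ell$. The gain from a remainder can also be large.

**Example 2.** Let $\ell=2\pi/\sqrt{\ln4}\approx5.34$ and $t\ge1$. In every beauty contest, this remainder lowers each agent's mean squared error by at least $0.43\cdot4^{-t}$ from its value of one under silence.

Take $t=1.05$ and $d_i=0.98$ for all $i$. Every Gaussian announcement then raises mean squared error, because $c_i(\lambda)>2$ for $\lambda\ge t/(1+t)$. The remainder lowers it by more than 10 percent.

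The next result shows that no other announcement does appreciably better than a remainder when a very noisy forecast is harmful to publish.

**Proposition 5.** *Fix a beauty contest and a loss objective, and let $t\to\infty$.*

1. *If $S(1)>0$, then $\mathcal V(t)\sim S(1)/t$. Publishing $y$ achieves a fraction of $\mathcal V(t)$ that tends to one.*

2. *Suppose that $S(1)<0$ and that the largest zero $\lambda_*$ of $S$ in $(0,1)$ is simple. For large $t$, every Gaussian announcement is harmful, and*

$$\mathcal V(t)\sim\mathcal V_{\ell(t)}(t)\sim\frac{2\lambda_*^2\,|S'(\lambda_*)|\ln(1/\lambda_*)}{e}\cdot\frac{\lambda_*^{\,t}}{t},\qquad \ell(t)=\frac{2\pi}{\sqrt{\ln(1/\lambda_*)+1/t}} .$$

The modulus resolves a trade-off. A remainder with frequency $\omega=2\pi/\ell$ causes revisions whose correlation across agents is about $\lambda=e^{-\omega^2}$. A lower correlation weakens the feedback through the network. However, the part of the message that survives the forecast noise is proportional to $\lambda^t$. The planner therefore lowers the correlation until $S$ just turns positive.

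In the Morris-Shin case, $d_i=r$ for all $i$ and $w=-n^{-1}\sum_i(a_i-\theta)^2$. Then $S(\lambda)=(1-2r\lambda)/(1-r\lambda)^2$. Part 1 applies when $r<1/2$. Part 2 applies when $r>1/2$, with $\lambda_*=1/(2r)$ and limiting modulus $2\pi/\sqrt{\ln(2r)}$.

## 5 Discussion

### 5.1 Regular Networks

Murayama (2025) finds that a Gaussian public signal raises utilitarian welfare when out-degrees are equal. In that case, other announcements add nothing.

**Proposition 6.** *In a beauty contest with equal out-degrees, publishing $y$ maximizes utilitarian welfare among all announcements, for every $v$ and $t$.*

### 5.2 Scope

Private signals are assumed to be equally precise. This is what allows one operator to describe all higher-order expectations.

Three further limits should be noted. Proposition 2 establishes attainability only as the number of issues grows, although one issue and a Gaussian announcement suffice when $t=0$ and an optimal spread is supported on $\{\lambda,1\}$. The gain in Corollary 1 may be small, and Proposition 5 shows that small gains are unavoidable when the prior is diffuse and the forecast is very noisy. Finally, Proposition 5 is asymptotic. I do not identify the exact optimum at a fixed $t>0$ for a general network.

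## 6 Conclusion

The case for withholding noisy forecasts in beauty contests depends on the restriction to Gaussian announcements. A planner who can choose what to say also controls how correlated the agents' inferences are. She can always use this control to make everyone better off. When her forecast is very noisy, the network determines whether she should publish all of it or only its remainder.

## Appendix: Proofs

### A.1 Proposition 2

Define $T$ on functions of $(x_i,m)$ with $x_i\in\mathbb R^L$. The proof of Proposition 1 applies to each coordinate of $x$. The objective per issue is thus $(1+v)\int\Phi\,d\bar\pi$, where $\bar\pi$ is the average of the $L$ spectral measures and has mean $\gamma$. This gives the upper bound.

Now let $t=0$. The envelope at $\gamma$ is attained by a distribution with at most two support points, and one point corresponds to silence. By continuity, it suffices to approximate the distribution with mean $\gamma$ on $\{\lambda_1,\lambda_2\}$, where $0\le\lambda_1<\gamma<\lambda_2<1$.

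Put $v_k=\lambda_k/(1-\lambda_k)$, so that $v_1<v<v_2$. Choose $L_1+L_2=L$ with $(L_1v_1+L_2v_2)/L\to v$. Take the following independent random objects:

- a vector $Z=(Z_1,Z_2)$ with independent blocks $Z_k\sim N(0,v_kI_{L_k})$;
- a number $R$ distributed as the length of an $N(0,vI_L)$ vector;
- a uniformly distributed orthogonal matrix $O$.

Set $\tilde\theta=RZ/|Z|$ and $\theta=O\tilde\theta$. Then $\theta\sim N(0,vI_L)$. The planner can therefore draw $O$ from its conditional distribution given $\theta$ and announce $m=O$.

Let $\tilde x=O^\top x=\tilde\theta+\tilde\varepsilon$. The pair $(\tilde\theta,\tilde\varepsilon)$ is independent of $O$, and its law is invariant under separate orthogonal transformations of the two blocks. Hence $T\tilde x_k=\mathbb E[\tilde\theta_k\mid\tilde x]$ is parallel to $\tilde x_k$, and

$$|T\tilde x_k-\lambda_k\tilde x_k|=\big|\mathbb E[Y_k\mid\tilde x]\big|,\qquad Y_k=(\tilde\theta_k-\lambda_k\tilde x_k)\cdot\tilde x_k/|\tilde x_k| .$$

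We have $R/|Z|\to1$ in probability and $v_k=\lambda_k(1+v_k)$. By the law of large numbers, $Y_k^2/L\to0$ in probability. This variable is bounded by $(|\theta|+|\tilde\varepsilon|)^2/L$, which is uniformly integrable. Therefore

$$\mathbb E|T\tilde x_k-\lambda_k\tilde x_k|^2=o(L).\tag{5}$$

The operator $T$ commutes with multiplication by bounded functions of $m$. So $\bar\pi$ can be computed from the coordinates of $\tilde x$ instead of those of $x$. By (5), the contribution of block $k$ concentrates at $\lambda_k$. Since $\bar\pi$ has mean $\gamma$, it converges weakly to the required distribution. ∎

### A.2 Proposition 3

Let $\nu_m$ be the spectral measure of the revision $(T-\gamma)x$, so that $d\nu_m=(1+v)(\lambda-\gamma)^2d\pi_m$. Since $\pi_m$ has mean $\gamma$, Taylor's formula gives

$$\Delta W(m)=\int R_\Phi\,d\nu_m,\qquad R_\Phi(\lambda)=\int_0^1(1-u)\,\Phi''\big(\gamma+u(\lambda-\gamma)\big)\,du.\tag{6}$$

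For revelation of the state, $\nu_\theta=\gamma^2\delta_0+\gamma(1-\gamma)\delta_1$. Let $\mathcal N$ be the weak closure of the set of positive multiples of measures $\nu_m$ with $m$ binary. It suffices to prove that $\nu_\theta\in\mathcal N$.

Write $T_0$ for the operator under silence. For $g\in L^2(\theta)$, put $\Gamma g=\operatorname{Cov}(\theta,g(\theta)\mid x)$. Since $\operatorname{Var}(\theta\mid x)=\gamma$, we have $(\Gamma g)^2\le\gamma\,\mathbb E[g^2\mid x]$. Thus $\Gamma$ is bounded from $L^2(\theta)$ to $L^2(x)$ and maps bounded functions to bounded functions.

*Step 1. If $h$ is bounded and $g=\mathbb E[h(y)\mid\theta]$, then the spectral measure of $\Gamma g$ under $T_0$ belongs to $\mathcal N$.*

Constants do not affect $\Gamma g$, so assume $\mathbb Eh=0$. For small $\epsilon$, send $m\in\{-1,1\}$ with probability $(1+m\epsilon h(y))/2$. By Bayes' rule,

$$(T-\gamma)x=\frac{m\epsilon\,\Gamma g}{1+m\epsilon\,\mathbb E[g\mid x]} .$$

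Conditioning on $m$ multiplies the density of $x$, and that of $\theta$ given $x$, by $1+O(\epsilon)$ uniformly. Hence, for each message, $T=T_0+O(\epsilon)$ as an operator on bounded functions. It follows that

$$\epsilon^{-2}\int\lambda^kd\nu_m\to\langle\Gamma g,T_0^k\Gamma g\rangle\qquad\text{for every }k\ge0 .$$

On $[0,1]$, convergence of moments implies weak convergence.

*Step 2. The functions $\Gamma g$ in Step 1 are dense in $L^2(x)$.*

Suppose that $\xi\in L^2(\theta)$ is orthogonal to every such $g$. Taking $h$ to be a sine or a cosine gives

$$\mathbb E[\xi(\theta)e^{i\omega\theta}]\;\mathbb E[e^{i\omega\varepsilon_y}]=0\qquad\text{for all real }\omega.$$

The second factor is nonzero near the origin. The first is entire, because $\theta$ is normal. It therefore vanishes identically, and $\xi=0$. So the functions $g$ are dense in $L^2(\theta)$.

Gaussian integration by parts gives $\Gamma\theta^{k+1}=(k+1)\gamma\,\mathbb E[\theta^k\mid x]$, a polynomial of degree exactly $k$. The range of $\Gamma$ thus contains all polynomials, which are dense in $L^2(x)$. Since $\Gamma$ is bounded, the step follows.

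*Step 3.* A spectral measure depends continuously on its vector. Hence $\mathcal N$ contains the spectral measure under $T_0$ of every element of $L^2(x)$. The orthonormal Hermite polynomials satisfy $T_0H_k=\gamma^kH_k$. For $k\geq1$, the vector $\gamma H_k+\sqrt{\gamma(1-\gamma)}\,H_0$ has spectral measure $\gamma^2\delta_{\gamma^k}+\gamma(1-\gamma)\delta_1$. This converges to $\nu_\theta$. ∎

### A.3 Corollary 1

On $[0,1]$, we have $|c_i^{(k)}|\le k!/(1-\bar d)^{k+1}$. For the objectives $-(a_i-\theta)^2$ and $-(a_i-a_j)^2$, the functions $R_\Phi$ in (6) are therefore bounded and Lipschitz, with constants depending only on $\bar d$. Weak convergence is uniform over such a class. So the convergence in Proposition 3 is uniform over these networks and objectives.

In each case, $\Delta W(\theta)$ equals the loss under silence. That loss is at least the contribution of $\varepsilon_i$, which is $A_i(\gamma)^2\ge\gamma^2(1-\bar d)^2$. Any sufficiently large $k$ therefore works. ∎

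### A.4 Proposition 4

I first express (4) in terms of the public posterior. Let $\varphi_t$ be the $N(0,t)$ density. For a posterior density $p$ of $\theta$, define

$$N\xi=\varphi_1*\xi,\qquad q=Np,\qquad P\xi=N(p\xi)/q,\qquad K=NP,\qquad \chi=p'/p .$$

The maps $P:L^2(p)\to L^2(q)$ and $N:L^2(q)\to L^2(p)$ are mutually adjoint conditional expectations. Given the message, $T=PN$ and $\psi=q'/q=P\chi$. If $p_m$ is the posterior after $m$, then (4) gives

$$\Delta W(m)=\mathbb E\,V(p_m)-(1-\gamma)S(\gamma),\qquad V(p)=\langle\psi,S(T)\psi\rangle_q=\langle\chi,KS(K)\chi\rangle_p.\tag{7}$$

Let $m=y\bmod\ell$ and $\omega=2\pi/\ell$. Then $p_m(\theta)$ is proportional to $\varphi_v(\theta)\,p^\circ(\theta-m)$, where

$$p^\circ(u)=1+2\sum_{k\ge1}e^{-k^2\omega^2t/2}\cos k\omega u .$$

Define $V(p^\circ)$ as in (7), with integrals replaced by averages over a period.

**Claim.** $\mathcal V_\ell(t)=V(p^\circ)$.

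The score $\chi$ of $p_m$ is the bounded score of $p^\circ(\cdot-m)$ plus $-\theta/v$, and the latter tends to zero in mean square. The function $p^\circ$ is bounded above and away from zero. Hence the transition law of $K$ converges in total variation to its periodic counterpart, uniformly in $m$ and in $|\theta|\le v^{2/3}$. The probability of this region tends to one. Finally, $\theta-m$ equals $-\varepsilon_y$ modulo $\ell$, and so has density $p^\circ$ relative to the uniform distribution. Thus each $\mathbb E\langle\chi,K^k\chi\rangle$ converges to its periodic counterpart. These terms are uniformly bounded, and summing the Taylor series of $S$ proves the claim.

Now let $\ell\le3.7$. Relative to the uniform distribution, the density of $\varepsilon_i\bmod\ell$ is at least $1-\delta$, where

$$\delta=2\sum_{k\ge1}e^{-k^2\omega^2/2}<0.48 .$$

Hence $N$, and therefore $T$, multiplies the oscillation of a periodic function by at most $\delta$. The function $\psi$ is bounded and has mean zero under $q$, so $\langle\psi,T^k\psi\rangle_q=O(\delta^k)$. Its spectral measure is therefore supported on $[0,\delta]$. On that interval $1\le c_i<2$, which implies $S>0$. Since $q$ is not constant, $\psi\ne0$, and $V(p^\circ)>0$. ∎

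### A.5 Claim in Example 2

Use the periodic notation of A.4, with $\omega^2=\ln4$. The operator $N$ multiplies $\sin k\omega x$ by $2^{-k^2}$. For $t\geq1$,

$$q=1+2\sum_{k\ge1}2^{-k^2(1+t)}\cos k\omega x\ \ge\ 0.98\,(1+2^{-t}\cos\omega x).$$

Let $I_k$ be the period average of $\sin^2(k\omega x)/q$. The average of $\sin^2u/(1+b\cos u)$ is $1/(1+\sqrt{1-b^2})$. Hence $I_1\le0.536/0.98$. Also $I_k\le1/0.98$ for all $k$, because $q\ge0.49$.

Let $\xi$ be odd with $\|\xi\|_q=1$. By Cauchy-Schwarz, its $k$th sine coefficient is at most $2\sqrt{I_k}$ in absolute value. Each sine has squared norm at most $1/2$ under both $p^\circ$ and $q$, since their Fourier coefficients are positive. Therefore

$$\langle\xi,T\xi\rangle_q=\|N\xi\|_{p^\circ}^2\le\frac{2}{0.98}\Big(\tfrac12\sqrt{0.536}+\sum_{k\ge2}2^{-k^2}\Big)^2<0.38 .$$

The function $\psi$ is odd, and $T$ preserves odd functions. So the spectral measure of $\psi$ lies in $[0,0.38]$, where $c_i(2-c_i)\ge1-(0.38/0.62)^2>0.624$.

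Finally, $\langle\psi,\sin\omega x\rangle_q=-\omega2^{-(1+t)}$, so $\|\psi\|_q^2\ge2\omega^24^{-(1+t)}=4^{-t}\ln2$. The product of these two bounds exceeds $0.43\cdot4^{-t}$. ∎

### A.6 Proposition 5

Put $\Sigma(\omega)=e^{-\omega^2}S(e^{-\omega^2})$. I also write $\Sigma$ for the Fourier multiplier with this symbol, which is the operator $N^2S(N^2)$. In part 2, put $\omega_*=\sqrt{\ln(1/\lambda_*)}$. Then $\Sigma<0$ on $[0,\omega_*)$, and

$$\Sigma'(\omega_*)=2\omega_*\lambda_*^2|S'(\lambda_*)|>0.$$

**Lower bounds.** Publishing $y$ gains $S(t/(1+t))/(1+t)\sim S(1)/t$. In part 2, every Gaussian announcement is harmful once $t/(1+t)>\lambda_*$.

For the remainder, let $\omega^2=\omega_*^2+1/t$ and $\epsilon=e^{-t\omega^2/2}$. Uniformly in $\theta$, we have $p^\circ=1+O(\epsilon)$ and $\chi=-2\epsilon\omega\sin\omega\theta+O(\epsilon^2)$. Also $K^k=N^{2k}+O(k\epsilon)$ on bounded functions. Hence

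$$V(p^\circ)=2\epsilon^2\omega^2\Sigma(\omega)+O(\epsilon^3).$$

Since $\epsilon^2=\lambda_*^t/e$ and $\Sigma(\omega)\sim\lambda_*^2|S'(\lambda_*)|/t$, this is the stated expression.

**Upper bounds.** Given $y$, the state is normal with variance $t'=tv/(t+v)$. Every public posterior thus has the form $\rho*\varphi_{t'}$ for a probability measure $\rho$, and $t'\to t$ as $v\to\infty$. By (7), it suffices to prove the asymptotic upper bounds for $V(\rho*\varphi_t)$, uniformly in $\rho$.

Fix $p=\rho*\varphi_t$ with $t$ large. Positive constants $C,C_k,c_0$ do not depend on $t$ or $\rho$. Unmarked norms and inner products are those of $L^2(\mathbb R)$. Set

$$U=\sqrt p,\qquad f=U\chi=2U',\qquad J=\|f\|^2,\qquad \eta=t^{-4}.$$

Write $\theta=z+\sqrt t\,Z$, with $z\sim\rho$ and $Z$ an independent standard normal. With $\mathrm{He}_k$ the monic Hermite polynomial,

$$p^{(k)}/p=(-1)^kt^{-k/2}\,\mathbb E[\mathrm{He}_k(Z)\mid\theta].\tag{8}$$

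Thus $\chi$ and $\chi'$ have all moments under $p$. Moreover, $\chi'=(\operatorname{Var}(Z\mid\theta)-1)/t$ and $f'=U(p''/p-\chi^2/2)$. Together with Jensen's inequality, these identities give

$$J\le1/t,\qquad \chi'\ge-1/t,\qquad \|f'\|\le C/t.\tag{9}$$

Let $\alpha$ be $\chi$ clipped to $[-2\eta,2\eta]$, and let $\beta=\chi-\alpha$.

Step 1 replaces $V$ by a quadratic form in $f$. Steps 2 and 3 show that the region where $p$ is steep cannot help the planner in part 2. Step 4 bounds what remains.

*Step 1. The following estimate holds:*

$$|V(p)-\langle f,\Sigma f\rangle|\le C\eta J+Ct^{-1/4}\|U\beta\|^2.\tag{10}$$

Solving $U'=\frac12\alpha U+\frac12U\beta$ as a linear equation with forcing term $\frac12U\beta$ gives

$$|U(x+u)-U(x)|\le e^{\eta|u|}\Big(\eta|u|\,U(x)+\int_{x-|u|}^{x+|u|}|U\beta|\Big).$$

Let $D_\sigma(x)^2=\mathbb E\,(U(x+\sigma Z)-U(x))^2$ and $D=D_1+D_{\sqrt2}$. By the last display and Cauchy-Schwarz, there is a function $R\ge0$ with

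$$D\le C\eta U+R,\qquad \|R\|\le C\|U\beta\|.$$

Let $Q=\sqrt q$. Since $Q(x)$ is the root mean square of $U(x+Z)$, the triangle inequality gives

$$|Q-U|\le D_1,\qquad \mathbb E\,(Q(x+Z)-U(x))^2\le D_{\sqrt2}(x)^2 .$$

In particular $U\le Q+D$, so we also have $D\le C\eta Q+2R$ for large $t$.

For bounded $\xi$,

$$
\begin{aligned}
\big(UN\xi-N(Q\xi)\big)(x)&=\mathbb E\big[\xi(x+Z)\,\big(U(x)-Q(x+Z)\big)\big],\\
\big(QP\xi-N(U\xi)\big)(x)&=\mathbb E\Big[\xi(x+Z)\,\frac{U(x+Z)}{Q(x)}\,\big(U(x+Z)-Q(x)\big)\Big].
\end{aligned}
$$

By Cauchy-Schwarz, their absolute values are at most $(N\xi^2)^{1/2}D$ and $2(P\xi^2)^{1/2}D$. We have $\int pN\xi^2=\|Q\xi\|^2$ and $\int qP\xi^2=\|U\xi\|^2$. The two bounds on $D$ therefore yield

$$
\begin{aligned}
\|UN\xi-N(Q\xi)\|&\le C\eta\|Q\xi\|+C\|\xi\|_\infty\|U\beta\|,\\
\|QP\xi-N(U\xi)\|&\le C\eta\|U\xi\|+C\|\xi\|_\infty\|U\beta\|.
\end{aligned}
$$

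Both $N$ and $P$ contract the supremum norm and the weighted $L^2$ norms, and $N$ contracts $L^2(\mathbb R)$. Telescoping gives

$$\|UK^k\xi-N^{2k}(U\xi)\|\le Ck\big(\eta\|U\xi\|+\|\xi\|_\infty\|U\beta\|\big).$$

The operator $\mathcal E=UKS(K)U^{-1}-\Sigma$ is self-adjoint on $L^2(\mathbb R)$, with norm at most $C$. Summing the Taylor series of $S$ shows that

$$\|\mathcal E(U\xi)\|\le C\eta\|U\xi\|+C\|\xi\|_\infty\|U\beta\|.\tag{11}$$

Taking $\xi=\alpha$ gives $\|\mathcal E(U\alpha)\|\le C\eta\sqrt J$.

The function $\beta$ may be unbounded. However, integration by parts and (9) give

$$\int\beta^4p\le\int\beta^3p'=-3\int\beta^2\beta'p\le\frac3t\int\beta^2p .$$

Clip $\beta$ to $[-t^{-1/4},t^{-1/4}]$. The excess is at most $t^{1/4}\beta^2$ in absolute value, so its $L^2(p)$ norm is at most $\sqrt3\,t^{-1/4}\|U\beta\|$. Apply (11) to the clipped part and the bound $\|\mathcal E\|\le C$ to the excess. This gives $\|\mathcal E(U\beta)\|\le Ct^{-1/4}\|U\beta\|$. Now (10) follows from

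$$V(p)-\langle f,\Sigma f\rangle=\langle f,\mathcal Ef\rangle=\langle U\beta,\mathcal E(U\beta)\rangle+\langle f+U\beta,\mathcal E(U\alpha)\rangle .$$

This already proves part 1. Since $\Sigma(\omega)\le S(1)+C\omega^2$, (9) and (10) give $V(p)\le S(1)/t+Ct^{-5/4}$ when $S(1)>0$. From here on, assume the hypotheses of part 2.

*Step 2. The steep region is small.*

Define

$$\bar U(x)=\sup_zU(z)e^{-\eta|x-z|},\qquad B=\{x:\bar U(x)>U(x)\}.$$

Then $\ln\bar U$ is $\eta$-Lipschitz. Outside $B$ we have $|U'|\le\eta U$, and hence $\beta=0$. Let $B^+$ be the set of points within distance $3/\eta$ of $B$. I claim that

$$|U^{(k)}|\le C_kt^{-k/2}\,\bar U,\qquad \int_{B^+}\bar U^2\le C\eta^{-4}J.\tag{12}$$

For the first bound, note that $U^{(k)}/U$ is a linear combination of products of terms $p^{(j)}/p$ whose orders sum to $k$. By (8) and Hölder's inequality,

$$|U^{(k)}|/U\le C_kt^{-k/2}\,\mathbb E[(1+|Z|)^k\mid\theta]\le C_k't^{-k/2}\,\mathbb E[e^{Z^2/4}\mid\theta]^{1/2}.$$

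The last conditional expectation equals $\sqrt2\,(p*\varphi_t)/p$. It is at most $C\bar U^2/U^2$, because $p(x+u)\le\bar U(x)^2e^{2\eta|u|}$.

For the second bound, take $x\in B$. The supremum defining $\bar U(x)$ is attained at some $z\ne x$. There $|U'(z)|=\eta U(z)$ and $\bar U(z)=U(z)$. The first bound gives $|U''|\le U(z)/2$ on $[z-\eta,z+\eta]$, so $|f|\ge\eta U(z)$ on that interval. Consequently,

$$\bar U(x)^2=U(z)^2e^{-2\eta|x-z|}\le C\eta^{-3}\int f(u)^2e^{-2\eta|x-u|}\,du .$$

The first and last expressions change by bounded factors when $x$ moves by at most $3/\eta$. The inequality between them thus holds on $B^+$ with a larger constant. Integrating over $B^+$ completes the proof of (12).

*Step 3. The steep region can be discarded.*

Choose smooth $\zeta_1,\zeta_2\ge0$ with $\zeta_1^2+\zeta_2^2=1$ and $|\zeta_j^{(k)}|\le C_k\eta^k$, such that $\zeta_2=1$ on $B$ and $\zeta_2$ is supported in $B^+$. For example, mollify the indicator of the $1/\eta$-neighborhood of $B$ with a kernel supported in $[-1/\eta,1/\eta]$, multiply by $\pi/2$, and take the cosine and the sine.

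Put $f_j=\zeta_jf$. The operator $\Sigma$ is convolution with a Schwartz function, and

$$1-\sum_j\zeta_j(x)\zeta_j(x')=\tfrac12\sum_j\big(\zeta_j(x)-\zeta_j(x')\big)^2\le C\eta^2|x-x'|^2.$$

As in the IMS localization formula (Cycon et al., 1987), this gives

$$\langle f,\Sigma f\rangle\le\langle f_1,\Sigma f_1\rangle+\langle f_2,\Sigma f_2\rangle+C\eta^2J.\tag{13}$$

By (12) and Leibniz's rule, $\|f_2^{(18)}\|^2\le Ct^{-19}\eta^{-4}J=Ct^{-3}J$. Since $\Sigma$ is bounded and continuous and $\Sigma(0)=S(1)<0$, we have $\Sigma(\omega)\le-c_0+C\omega^{36}$. Hence

$$\langle f_2,\Sigma f_2\rangle\le-c_0\|f_2\|^2+Ct^{-3}J.\tag{14}$$

Next, $f_1=p'\Lambda_0$, where $\Lambda_0=\zeta_1/U=\zeta_1/\bar U$. This function satisfies

$$|\Lambda_0(x+u)-\Lambda_0(x)|\le C\eta|u|e^{\eta|u|}/U(x).$$

Let $\Lambda=\Lambda_0*\varphi_{t^4}$ and $h=p'\Lambda$. Then $|\Lambda-\Lambda_0|\le Ct^{-2}/U$, so

$$0\le\Lambda\le(1+Ct^{-2})/U,\qquad \|h-f_1\|\le Ct^{-2}\sqrt J.\tag{15}$$

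Because $\beta$ vanishes outside $B$, we have $\|U\beta\|\le\|f_2\|$. Combining (10) and (13)–(15) gives, for large $t$,

$$V(p)\le\langle h,\Sigma h\rangle-\tfrac12c_0\|f_2\|^2+Ct^{-2}J .$$

By (15), $J=\|f_1\|^2+\|f_2\|^2\le3(\|h\|^2+\|f_2\|^2)$. With $\hat h$ the unitary Fourier transform, it follows that

$$V(p)\le\int\big(\Sigma(\omega)+Ct^{-2}\big)\,|\hat h(\omega)|^2\,d\omega.\tag{16}$$

*Step 4. Forecast noise limits high frequencies.*

Both $p$ and $\Lambda$ are Gaussian convolutions of nonnegative measures, and both extend to entire functions. For real $b$, we have $|\varphi_t(u+ib)|=e^{b^2/(2t)}\varphi_t(u)$. Hence $|\Lambda(x+ib)|\le e^{b^2/(2t^4)}\Lambda(x)$ and, by Cauchy-Schwarz,

$$|p'(x+ib)|^2\le e^{b^2/t}\,p(x)\int\frac{(x-z)^2+b^2}{t^2}\,\varphi_t(x-z)\,\rho(dz).$$

Using (15) and integrating over $x$ gives

$$\int|h(x+ib)|^2dx\le(1+Ct^{-2})\,e^{b^2/t+b^2/t^4}\Big(\frac1t+\frac{b^2}{t^2}\Big).$$

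I use the following theorem of Paley and Wiener (1934). If $h$ is holomorphic on a horizontal strip around the real axis, with uniformly bounded $L^2$ norms on horizontal lines, then $\int|h(x+ib)|^2dx=\int e^{-2b\omega}|\hat h(\omega)|^2d\omega$ throughout the strip.

Apply it with $b=\pm t\omega_*$, add the two inequalities, and multiply by $e^{-2t\omega_*^2}$. The result is

$$\int e^{2t\omega_*(|\omega|-\omega_*)}\,|\hat h(\omega)|^2\,d\omega\le(2+C/t)\,\omega_*^2\,\lambda_*^t.\tag{17}$$

It remains to compare the weights in (16) and (17). Put $u=|\omega|-\omega_*$. Since $\Sigma<0$ on $[0,\omega_*)$ and $\Sigma'(\omega_*)>0$, the weight in (16) is positive only when $u>-C't^{-2}$, for a constant $C'$. Also $\Sigma(\omega)\le\Sigma'(\omega_*)u+Cu^2$. The maximum of $ue^{-2t\omega_*u}$ is $1/(2et\omega_*)$, so

$$\sup_\omega\big(\Sigma(\omega)+Ct^{-2}\big)e^{-2t\omega_*u}\le\frac{\lambda_*^2|S'(\lambda_*)|}{e\,t}+Ct^{-2}.$$

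Together with (16) and (17), this yields

$$V(p)\le\Big(1+\frac Ct\Big)\frac{2\omega_*^2\lambda_*^2|S'(\lambda_*)|}{e}\cdot\frac{\lambda_*^t}{t},$$

uniformly in $\rho$. This matches the lower bound. ∎

### A.7 Proposition 6

Let $r$ be the common out-degree. Then $S(\lambda)=n(1+r-2r^2\lambda)/(1-r\lambda)^2$, which is positive and nondecreasing. The function $1/S$ is convex, being the square of an affine function divided by a positive affine function. Moreover, $(1-\lambda)S'<S$, since this inequality reduces to $(1-2r)(1-r\lambda)<2(1-r)$. Every tangent line of $1/S$ on $[0,1]$ is therefore nonincreasing and positive on $[0,1]$.

When $y$ is published, $T\psi=\lambda_0\psi$ for some $\lambda_0$. The tangent at $\lambda_0$ provides $\kappa>0$ and $z\in[0,1)$ such that $S(\lambda)\le\kappa/(1-z\lambda)$, with equality at $\lambda_0$.

For any announcement,

$$\langle\psi,(I-zT)^{-1}\psi\rangle=\max_\xi\ \mathbb E\big[-2\varepsilon_i\,\xi(x_i,m)-\xi(x_i,m)^2+z\,\xi(x_i,m)\,\xi(x_j,m)\big].$$

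Replacing $m$ by $(y,m)$ enlarges the set of functions $\xi$, so it weakly raises the maximum. The announcement $(y,m)$ induces the same posterior as $y$. Thus $\kappa\langle\psi,(I-zT)^{-1}\psi\rangle$ is largest when $y$ is published. It bounds $\langle\psi,S(T)\psi\rangle$ from above, with equality when $y$ is published. The result follows from (4). ∎
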